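# THE LEAST ACTION OF GENERALIZED INCOMPRESSIBLE FLOWS IS LIPSCHITZ IN TOTAL VARIATION IN DIMENSION AT MOST THREE

Claude

*Autonomous unpublished manuscript*

We study how the minimal kinetic energy in Brenier's model of a perfect fluid depends on the prescribed law of the initial and final positions. On the torus of dimension at most three we prove that this dependence is Lipschitz in total variation, so that the endpoint constraint has a bounded Lagrange multiplier. In every dimension the same estimate holds up to a power of a logarithm. The argument rests on a stretched exponential tail bound for the cost of steering a particle through a given point.

*AMS subject classifications.* 49Q22, 49N15, 76B03, 35F21.

*Key words and phrases.* Generalized incompressible flows, least action, duality, Hamilton–Jacobi equation, stability.

## 1. Introduction.

This paper determines how strongly the least action of an incompressible fluid can react when the destinations of a small part of the fluid are changed. Let $\mathcal A(\pi)$ be the least action among generalized incompressible flows on the $d$-dimensional torus whose initial and final positions have joint law $\pi$. If $\pi$ and $\pi'$ are at total variation distance $\varepsilon$, we show that

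$$
|\mathcal A(\pi)-\mathcal A(\pi')|\le C\varepsilon\quad(d\le3),\qquad
|\mathcal A(\pi)-\mathcal A(\pi')|\le C\varepsilon\Big(\log\frac2\varepsilon\Big)^{C}\quad(d\ge4).
$$

The constants depend only on $d$, and no regularity is asked of $\pi$ or $\pi'$. The linear rate is optimal. For $d\ge4$ we do not know whether the logarithm can be removed.

The variational description of a perfect fluid goes back to Arnold [3]. Shnirelman [13] showed that shortest paths of volume-preserving diffeomorphisms need not exist. Brenier [5] restored existence by allowing probability measures on paths. His problem is a linear program with two constraints, incompressibility and the endpoint law, and so it has two Lagrange multipliers.

The first multiplier is the pressure. Brenier [6, 7] proved that it exists and that its gradient is locally a measure. Ambrosio and Figalli [1] placed it in $L^2_{\rm loc}((0,1);BV)$. Much less is known about the second multiplier, which governs the sensitivity of $\mathcal A$ to $\pi$. Formally it is the least Lagrangian action of a single particle in the pressure field, and Ambrosio and Figalli [2] estimate this quantity by integrable functions on interior time intervals. Baradat [4] proved that $\mathcal A$ is Hölder continuous in the Monge–Kantorovich distance, with an exponent depending on the dimension. We are not aware of an earlier linear or almost linear estimate. Recent work on neighboring problems includes [15], on the entropic regularization, and [8], on geodesics in spaces of couplings.

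The difficulty is one-sided. By convexity, mixing a fraction $\varepsilon$ of a new flow into a given one costs $O(\varepsilon)$. Removing particles, however, leaves holes which the others have to fill. The price of doing so is set by the pressure, for which no pointwise bound is available.

Section 2 fixes the setting and reduces the problem to a bound on what we call the detour function. In Section 3 we prove a tail estimate for this function in all dimensions and deduce the almost linear bound. We also find that the kinetic energy of a particle, measured relative to a suitable gradient field, has moments of all orders. Section 4 removes the logarithm in dimensions one, two and three. The last case is the delicate one and uses the results of Section 3. Two technical proofs are placed in the Appendix.

Several of our tools come from earlier work. The use of almost optimal smooth pressures and the perturbation behind Lemma 4.2 are due to Brenier [7]; see also [1, 12]. Averaging over broken paths to bound the Lagrangian action appears in [2]. The detour function is an averaged, finite-time version of Mather's barrier [11], and we handle it with the dominated functions of weak KAM theory [10]. The level set iteration is of De Giorgi's type [9]. The new ingredient is the pathwise inequality of Lemma 3.1, which links a time interval to its two halves.

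## 2. Preliminaries and duality.

Let $\mathbb T=\mathbb R^d/\mathbb Z^d$, with Lebesgue measure. Integrals without a domain are over $\mathbb T$. We write $\Gamma$ for the set of probability measures on $\mathbb T\times\mathbb T$ with uniform marginals, and $\|\pi-\pi'\|=\sup_B|\pi(B)-\pi'(B)|$. For $\omega\in C([0,1];\mathbb T)$ put $A(\omega)=\frac12\int_0^1|\dot\omega_t|^2dt$, with $A(\omega)=\infty$ if $\omega\notin H^1$.

DEFINITION 2.1. An *incompressible flow* for $\pi\in\Gamma$ is a probability measure $Q$ on $C([0,1];\mathbb T)$ under which $(\omega_0,\omega_1)$ has law $\pi$ and each $\omega_t$ is uniform. The *least action* $\mathcal A(\pi)$ is the infimum of $E_Q[A]$ over all such $Q$.

We have $\mathcal A(\pi)\le d/6$, by a construction of Brenier [5]. Choose a uniform position for time $1/2$, independent of the endpoints, and join it to both endpoints by shortest segments. Since $A$ has compact sublevel sets, the infimum is attained.

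By a *trial pressure* we mean a function $p\in C^\infty([0,1]\times\mathbb T)$ with $\int p(t,\cdot)=0$ for all $t$. For $s<t$ it defines

$$
L_{s,t}(\omega)=\int_s^t\Big(\frac12|\dot\omega_\tau|^2-p(\tau,\omega_\tau)\Big)d\tau,\qquad
c(s,x;t,y)=\min\{L_{s,t}(\omega):\omega_s=x,\ \omega_t=y\}.
$$

The function $c$ is locally Lipschitz on $\{s<t\}$ and satisfies the triangle inequality

$$
c(s,x;t,y)\le c(s,x;m,z)+c(m,z;t,y),\qquad s<m<t.
$$

We need the following standard form of duality (cf. [5, 7]):

THEOREM 2.2. *For $\pi\in\Gamma$, the value $\mathcal A(\pi)$ is the supremum of $\int c(0,x;1,y)\,\pi(dx,dy)$ over all trial pressures.*

A short proof is included in the Appendix.

From now on we fix $\pi$, a minimizer $Q$, and trial pressures $p_n$ whose gaps

$$
g_n=\mathcal A(\pi)-\int c_n(0,x;1,y)\,d\pi
$$

lie in $[0,1]$ and tend to zero. We write $E=E_Q$, and we drop the index $n$ when it is fixed. The excess action of a path is

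$$
R(\omega)=L_{0,1}(\omega)-c(0,\omega_0;1,\omega_1)\ge0 .
$$

Incompressibility gives $E[R]=g$. Replacing the part of $\omega$ between $s$ and $t$ by a minimizing path gives

$$
L_{s,t}(\omega)\le R(\omega)+c(s,\omega_s;t,\omega_t).\tag{2.1}
$$

For $s<t$ we introduce the averaged actions

$$
\psi_s(t,y)=\int c(s,x;t,y)\,dx,\qquad
\varphi_t(s,x)=\int c(s,x;t,y)\,dy,\qquad
\kappa(s,t)=\iint c(s,x;t,y)\,dx\,dy .
$$

Averaging the triangle inequality yields, for times $r<s<m<t<r'$ and any path $\omega$,

$$
\psi_r(t,\omega_t)-\psi_r(s,\omega_s)\le L_{s,t}(\omega),\qquad
\varphi_{r'}(s,\omega_s)-\varphi_{r'}(t,\omega_t)\le L_{s,t}(\omega),\tag{2.2}
$$

$$
\kappa(r,r')-\psi_r(s,x)-\varphi_{r'}(t,y)\le c(s,x;t,y)\le\varphi_m(s,x)+\psi_m(t,y).\tag{2.3}
$$

Each of these inequalities involves only the times which occur in it. Fix $\sigma\in(0,1/4]$ and let $K=1+d/(12\sigma)$.

LEMMA 2.3. *We have $\kappa(s,t)\le d/(24(t-s))$. If $\sigma\le s<t\le1-\sigma$, then $\kappa(s,t)\ge-K$.*

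PROOF. Join two independent uniform points by a shortest segment, run at constant speed. Its position is uniform at every time, so the pressure averages to zero. Its mean kinetic action is $d/(24(t-s))$, which proves the upper bound.

For the lower bound, integrate

$$
c(0,x;1,y)\le\varphi_s(0,x)+\kappa(s,t)+\psi_t(1,y)
$$

against $\pi$. This gives $-1\le\mathcal A(\pi)-g\le\kappa(0,s)+\kappa(s,t)+\kappa(t,1)$, and we apply the upper bound to the two outer terms. $\square$

DEFINITION 2.4. A *window* is an interval $J=[r,r']\subset[\sigma,1-\sigma]$ of length $\ell>0$. Its left and right halves are denoted by $J^-$ and $J^+$. Its closed middle third is its *core* $J^\circ$. The *detour function* of $J$ is

$$
S_J(\tau,z)=\psi_r(\tau,z)+\varphi_{r'}(\tau,z),\qquad r<\tau<r' .
$$

Thus $S_J(\tau,z)$ is the mean cost of traveling between two uniform points by way of $(\tau,z)$. By the triangle inequality and Lemma 2.3,

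$$
S_J\ge\kappa(r,r')\ge-K,\qquad \int S_J(\tau,\cdot)\le\frac d{4\ell}\quad\text{for }\tau\in J^\circ.\tag{2.4}
$$

The next result connects detour functions with the stability of $\mathcal A$.

THEOREM 2.5. *Let $J=[1/4,3/4]$, $s\in(J^-)^\circ$, $t\in(J^+)^\circ$ and $k\ge0$. There is a continuous function $\eta^k:\mathbb T\times\mathbb T\to[0,2k+K]$ such that, for all $\pi'\in\Gamma$,*

$$
\begin{aligned}
\mathcal A(\pi)-\mathcal A(\pi')\le{}&\int\eta^k\,d(\pi'-\pi)+g\\
&+\int(S_{J^-}(s,\cdot)-k)_++\int(S_{J^+}(t,\cdot)-k)_+ .
\end{aligned}\tag{2.5}
$$

PROOF. Put

$$
b(x,y)=\varphi_{1/2}(0,x)+\psi_{1/2}(1,y),\qquad\eta(x,y)=b(x,y)-c(0,x;1,y).
$$

By (2.3), $\eta\ge0$. We take $\eta^k=\min(\eta,2k+K)$. For any path, (2.2), (2.3) and Lemma 2.3 give

$$
\begin{aligned}
L_{0,s}&\ge\varphi_{1/2}(0,\omega_0)-\varphi_{1/2}(s,\omega_s),\\
L_{s,t}&\ge-K-\psi_{1/4}(s,\omega_s)-\varphi_{3/4}(t,\omega_t),\\
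L_{t,1}&\ge\psi_{1/2}(1,\omega_1)-\psi_{1/2}(t,\omega_t).
\end{aligned}
$$

Hence $b(\omega_0,\omega_1)-L_{0,1}\le K+S_{J^-}(s,\omega_s)+S_{J^+}(t,\omega_t)$. The left-hand side is also at most $\eta(\omega_0,\omega_1)$. Combining the two bounds,

$$
b(\omega_0,\omega_1)-L_{0,1}\le\eta^k(\omega_0,\omega_1)+(S_{J^-}(s,\omega_s)-k)_++(S_{J^+}(t,\omega_t)-k)_+ .
$$

We integrate this under a minimizer for $\pi'$, under which $L_{0,1}$ has mean $\mathcal A(\pi')$. Since $\pi$ and $\pi'$ have the same marginals,

$$
\int b\,d\pi'=\int b\,d\pi=\mathcal A(\pi)-g+\int\eta\,d\pi\ge\mathcal A(\pi)-g+\int\eta^k\,d\pi,
$$

and (2.5) follows. $\square$

REMARK 2.6. By (2.5), no information on the pressure near the times $0$ and $1$ is needed. It remains to show that, as $n\to\infty$:

1. the last two integrals in (2.5) decay rapidly in $k$, in every dimension;
2. for $d\le3$ and well chosen $s,t$, they vanish at some fixed level $k$.

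## 3. A general tail estimate.

In this section $d$ is arbitrary. A particle of an optimal flow could always pass through a random point at the middle of a window. Comparison with this alternative limits both the values of $S_J$ it can reach and the energy it can spend on the way. Observe that $J^\circ\subset[s,t]$ whenever $s\in(J^-)^\circ$ and $t\in(J^+)^\circ$.

LEMMA 3.1. *Let $J=[r,r']$ be a window. For $Q$-almost every $\omega$ and all $s\in(J^-)^\circ$, $t\in(J^+)^\circ$, the quantity*

$$
H=R(\omega)+S_{J^-}(s,\omega_s)+S_{J^+}(t,\omega_t)
$$

*satisfies*

$$
\max_{\tau\in[s,t]}S_J(\tau,\omega_\tau)\le H,\tag{3.1}
$$

$$
\int_s^t|\dot\omega_\tau-\nabla\psi_r(\tau,\omega_\tau)|^2d\tau\le2(H+K),\qquad
\int_s^t|\nabla S_J(\tau,\omega_\tau)|^2d\tau\le8(H+K).\tag{3.2}
$$

PROOF. Write $\psi=\psi_r$, $\varphi=\varphi_{r'}$ and $S_\tau=S_J(\tau,\omega_\tau)$. For $\tau\in[s,t]$ set

$$
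Y_\tau=L_{s,\tau}-\psi(\tau,\omega_\tau)+\psi(s,\omega_s),\qquad
Z_\tau=L_{s,\tau}+\varphi(\tau,\omega_\tau)-\varphi(s,\omega_s).
$$

Both functions are absolutely continuous and vanish at $s$. By (2.2) they are nondecreasing. Using (2.1), and then (2.3) with $m$ the midpoint of $J$, we obtain

$$
Y_t+S_t=Z_t+S_s=L_{s,t}+\psi(s,\omega_s)+\varphi(t,\omega_t)\le H .
$$

Therefore $S_\tau=S_s+Z_\tau-Y_\tau\le S_s+Z_t\le H$, which is (3.1). By (2.4) we also get $Y_t,Z_t\le H+K$.

At a point where $\psi$ is differentiable, apply (2.2) to a short segment with velocity $\nabla\psi$. This shows that

$$
\partial_\tau\psi+\tfrac12|\nabla\psi|^2+p\le0 .
$$

The same inequality holds for $-\varphi$. The law of $(\tau,\omega_\tau)$ under $d\tau\otimes Q$ is Lebesgue measure. By Rademacher's theorem, almost every path therefore spends almost all its time at points of differentiability of $\psi$ and $\varphi$. The chain rule gives

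$$
\dot Y\ge\tfrac12|\dot\omega-\nabla\psi|^2,\qquad\dot Z\ge\tfrac12|\dot\omega+\nabla\varphi|^2 .
$$

In particular $|\nabla S_J|^2\le4(\dot Y+\dot Z)$, and integration yields (3.2). $\square$

To iterate the lemma over windows of all lengths, we define, with $\ell=|J|$,

$$
\Phi(k)=\sup_J\ \limsup_{n\to\infty}\ \frac1{|J^\circ|}\int_{J^\circ}\!\int\big(\ell S^n_J(\tau,z)-k\big)_+\,dz\,d\tau,\qquad k\ge0 .
$$

This function is nonincreasing, and $\Phi(0)\le d/4+K$ by (2.4).

THEOREM 3.2. *Let $\theta=\log(1+1/d)/\log8$. There are constants $C,c>0$, depending only on $d$ and $\sigma$, such that*

$$
\Phi(k)\le C\exp(-ck^\theta),\qquad k\ge0 .
$$

PROOF. Fix a window $J$. Choose $s$ and $t$ uniformly in the cores of $J^-$ and $J^+$, independently of $\omega$, and let $\mathbb E$ and $\mathbb P$ include this choice. Put $W=\ell H$ and $w_n=\mathbb E(W-4k)_+$.

*Step 1. The tail of $W$.* The halves have length $\ell/2$, and

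$$
(W-4k)_+\le R+2\big(\tfrac\ell2S_{J^-}(s,\omega_s)-k\big)_++2\big(\tfrac\ell2S_{J^+}(t,\omega_t)-k\big)_+ .
$$

As $\omega_s$ and $\omega_t$ are uniform and $E[R]\to0$,

$$
\limsup_nw_n\le4\Phi(k).\tag{3.3}
$$

*Step 2. Measure and energy of a level set.* Let $k\ge3(d/4+K)$ and $f=(\ell S_J-8k)_+$. By (3.1), a path can meet $\{f>0\}$ during $J^\circ$ only if $W>8k$. Thus, for every $\tau\in J^\circ$,

$$
|\{f(\tau,\cdot)>0\}|\le\mathbb P(W>8k)\le\frac{w_n}{4k}.
$$

For large $n$ this is at most $1/2$. In the same way, (3.2) gives

$$
\frac1{|J^\circ|}\int_{J^\circ}\!\int|\nabla f|^2
=\frac3\ell\,E\int_{J^\circ}|\nabla f(\tau,\omega_\tau)|^2d\tau
\le24\,\mathbb E\big[(W+K)\mathbf 1_{\{W>8k\}}\big]\le72\,w_n .
$$

*Step 3. Iteration.* If a Lipschitz function $u\ge0$ on $\mathbb T$ is positive on a set of measure $\mu\le1/2$, then the Sobolev and Hölder inequalities imply

$$
\int u\le C\mu^{1/d}\int|\nabla u|\le C\mu^{1/d+1/2}\|\nabla u\|_{L^2}.
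$$

We apply this to $f(\tau,\cdot)$ and average over $\tau\in J^\circ$. Using Step 2 and (3.3), and taking the supremum over $J$, we arrive at

$$
\Phi(8k)\le Ck^{-1/2-1/d}\,\Phi(k)^{1+1/d}.
$$

Hence there is $k_0=k_0(d,\sigma)$ such that $\Phi(8k_0)\le1/2$ and $\Phi(8k)\le\Phi(k)^{1+1/d}$ for $k\ge k_0$. Consequently,

$$
\Phi(8^{j+1}k_0)\le2^{-(1+1/d)^j},\qquad j\ge0,
$$

and monotonicity completes the proof. $\square$

We can now state the stability result in general dimension.

THEOREM 3.3. *There is a constant $C=C(d)$ such that, for all $\pi,\pi'\in\Gamma$ with $\varepsilon=\|\pi-\pi'\|>0$,*

$$
|\mathcal A(\pi)-\mathcal A(\pi')|\le C\varepsilon\Big(\log\frac2\varepsilon\Big)^{1/\theta}.
$$

PROOF. Take $\sigma=1/4$. Average (2.5) over $s$ and $t$ and let $n\to\infty$. Since $|J^\pm|=1/4$,

$$
\mathcal A(\pi)-\mathcal A(\pi')\le(2k+K)\varepsilon+8\Phi(k/4).
$$

Choose for $k$ a sufficiently large multiple of $(\log(2/\varepsilon))^{1/\theta}$. The constants do not depend on $\pi$, so the roles of $\pi$ and $\pi'$ may be exchanged. $\square$

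The tail estimate also gives information on single particles. For a window $J=[r,r']$, let

$$
D_n(\omega)=\int_{J^\circ}|\dot\omega_\tau-\nabla\psi^n_r(\tau,\omega_\tau)|^2d\tau .
$$

From (3.2), (3.3) and Theorem 3.2, with constants that now also depend on $J$,

$$
\limsup_nE(D_n-k)_+\le C\exp(-ck^\theta).\tag{3.4}
$$

Since $E\int_0^1|\dot\omega|^2\le d/3$, (2.4) and (3.2) show furthermore that

$$
\sup_n\int_{J^\circ}\!\int\big(|\nabla\psi^n_r|^2+|\nabla S^n_J|^2\big)\le C.\tag{3.5}
$$

COROLLARY 3.4. *Let $I\subset(0,1)$ be a compact interval. For every $\pi\in\Gamma$ there is $a\in L^2(I;H^1(\mathbb T))$ such that every minimizer $Q$ for $\pi$ satisfies*

$$
E_Q\Big(\int_I|\dot\omega_\tau-\nabla a(\tau,\omega_\tau)|^2d\tau-k\Big)_+\le C\exp(-ck^\theta),\qquad k\ge0,
$$

*where $C,c>0$ depend only on $d$ and $I$.*

PROOF. For small $\sigma$, finitely many cores cover $I$. As $a$ may be defined piecewise in time, it suffices to treat $I=J^\circ$. By (3.5), a subsequence of $\nabla\psi^n_r$ converges weakly in $L^2$ to a gradient $\nabla a$. This choice does not involve $Q$. By incompressibility, the convex functional

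$$
F\mapsto E_Q\Big(\int_I|\dot\omega_\tau-F(\tau,\omega_\tau)|^2d\tau-k\Big)_+
$$

is continuous on $L^2(I\times\mathbb T;\mathbb R^d)$. It is therefore weakly lower semicontinuous, and (3.4) passes to the limit. $\square$

## 4. The Lipschitz bound in low dimensions.

In Sections 4.1–4.3 a window $J=[r,r']$ is fixed. Constants may depend on $d$, $\sigma$ and $J$, but not on $\pi$ or on the sequence $(p_n)$. We aim at the following result:

THEOREM 4.1. *Let $d\le3$. There are a constant $k_J$ and times $s_n\in J^\circ$ such that*

$$
\lim_{n\to\infty}\int\big(S^n_J(s_n,\cdot)-k_J\big)_+=0 .
$$

### 4.1. *Reduction to an energy estimate.*

We shall bound $S_J(s,x)$ by the mean action of a bundle of paths which narrows to $(s,x)$ and then opens again. The pressure along the bundle is controlled by a localized form of Brenier's estimate [7].

LEMMA 4.2. *The sequence $p_n$ converges to a distribution $p_\infty$ on $(0,1)\times\mathbb T$. Let $\delta,h>0$, and let $\zeta$ be smooth and supported in a compact set $U\subset J^\circ\times\mathbb T$. Assume that*

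$$
|\partial_\tau^{\,l}\nabla^j\zeta|\le\delta^{1-j}h^{-l}\qquad\text{for }l\le1,\ l+j\le2.\tag{4.1}
$$

*Then, for each spatial direction $i$,*

$$
|\langle p_\infty,\partial_i^2\zeta\rangle|^2\le C\,E\int_0^1\Big(|\dot\omega_\tau|^2+\frac{\delta^2}{h^2}\Big)\mathbf 1_U(\tau,\omega_\tau)\,d\tau .
$$

The proof is given in the Appendix.

For $0<\delta\le1$ put

$$
h=h(\delta)=h_0\,\delta^{19/10},\qquad h_0=\ell/24 .
$$

A *$\delta$-chain* is a subset of $J^\circ\times\mathbb T$ of the form

$$
U=\bigcup_j\,[\tau_j-2h,\tau_j+2h]\times\overline B(x_j,\sqrt d\,\delta),\qquad\tau_{j+1}-\tau_j=4h,
$$

with arbitrary centers $x_j$. The largest kinetic energy carried by such a set is

$$
e(\delta)=\sup_U\,E\int_0^1|\dot\omega_\tau|^2\,\mathbf 1_U(\tau,\omega_\tau)\,d\tau .
$$

LEMMA 4.3. *Let $d\le3$. The conclusion of Theorem 4.1 holds provided that*

$$
\int_0^1\delta^{19/10-d}\,e(\delta)^{1/2}\,d\delta\le C.\tag{4.2}
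$$

PROOF. *Step 1. The kernels.* Let $q$ be a smooth even probability density supported in $[-1,1]$, with $\sum_{m\in\mathbb Z}q(\cdot+m)=1$. One can take a mollification of $\mathbf 1_{[-1/2,1/2]}$. Set

$$
G(x)=\prod_jq(x_j),\qquad\Theta_i(x)=\int_{x_i}^\infty uq(u)\,du\ \prod_{j\ne i}q(x_j).
$$

These functions are smooth and supported in $[-1,1]^d$, and $\partial_i\Theta_i=-x_iG$. Let $G_\delta$ and $\Theta_{i,\delta}$ be the periodizations of $\delta^{-d}G(\cdot/\delta)$ and $\delta^{-d}\Theta_i(\cdot/\delta)$. Then

$$
G_1=1,\qquad\partial_\delta G_\delta=\delta\sum_i\partial_i^2\Theta_{i,\delta}.\tag{4.3}
$$

Let $\xi$ be a random variable with a smooth density supported in $[1,2]$. The function $\chi(u)=\operatorname{Prob}(\xi>|u|)$ is smooth and vanishes for $|u|\ge2$. For $s$ in the closed middle half $J^{\circ\circ}$ of $J^\circ$, define

$$
F_{\delta,s,x}(\tau,z)=\chi\Big(\frac{\tau-s}{h(\delta)}\Big)\sum_i\partial_i^2\Theta_{i,\delta}(z-x),\qquad
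M_\delta(s)=\max_x|\langle p_\infty,F_{\delta,s,x}\rangle| .
$$

*Step 2. The bundle of paths.* Fix $\delta_0\in(0,1)$, $s\in J^{\circ\circ}$ and $x\in\mathbb T$. Let $Z$ have density $G$ and be independent of $\xi$. On $[s-2h_0,s+2h_0]\subset J^\circ$ consider the random path

$$
\gamma_\tau=x+\beta(\tau)Z,\qquad
\beta(\tau)=\min\Big\{1,\ \max\Big\{\delta_0,\Big(\frac{|\tau-s|}{\xi h_0}\Big)^{10/19}\Big\}\Big\}.
$$

Because $10/19>1/2$, its kinetic action is bounded independently of $\delta_0$. Its two end positions are uniform. For $\delta\in(\delta_0,1)$, the event $\beta(\tau)<\delta$ has probability $\chi((\tau-s)/h(\delta))$. By (4.3), the density of $\gamma_\tau$ is therefore

$$
1-\int_{\delta_0}^1\delta\,F_{\delta,s,x}(\tau,\cdot)\,d\delta .
$$

From (2.2),

$$
S_J(s,\gamma_s)\le\psi_r(s-2h_0,\gamma_{s-2h_0})+L_{s-2h_0,s+2h_0}(\gamma)+\varphi_{r'}(s+2h_0,\gamma_{s+2h_0}).
$$

Taking expectations and using Lemma 2.3, we get

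$$
(G_{\delta_0}*S^n_J)(s,x)\le C+\int_{\delta_0}^1\delta\,\langle p_n,F_{\delta,s,x}\rangle\,d\delta .
$$

For fixed $\delta_0$, the test functions on the right form a compact family. The convergence $p_n\to p_\infty$ is uniform on such a family. Hence, uniformly in $s$ and $x$ as $n\to\infty$,

$$
(G_{\delta_0}*S^n_J)(s,x)\le C+N(s)+o(1),\qquad N(s)=\int_0^1\delta M_\delta(s)\,d\delta .\tag{4.4}
$$

*Step 3. $N$ is integrable.* Fix $\delta$ and times $\tau_j\in J^{\circ\circ}$ spaced $4h$ apart. Let $x_j$ attain $M_\delta(\tau_j)$, and let $\epsilon_j=\pm1$ be the sign of the corresponding pairing. For a small constant $c_0>0$, the functions

$$
\zeta_i(\tau,z)=c_0\,\delta^{d+1}\sum_j\epsilon_j\,\chi\Big(\frac{\tau-\tau_j}h\Big)\Theta_{i,\delta}(z-x_j)
$$

satisfy (4.1). They are supported in a $\delta$-chain, whose measure is at most $C\delta^d$. Lemma 4.2 gives

$$
\sum_jM_\delta(\tau_j)=\frac1{c_0\delta^{d+1}}\sum_i\langle p_\infty,\partial_i^2\zeta_i\rangle
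\le C\delta^{-d-1}\big(e(\delta)^{1/2}+\delta^{d/2+1}h^{-1}\big).
$$

Integrating over the offset of the grid $(\tau_j)$, which ranges over an interval of length $4h$, we find

$$
\delta\int_{J^{\circ\circ}}M_\delta(s)\,ds\le C\big(\delta^{19/10-d}e(\delta)^{1/2}+\delta^{1-d/2}\big).
$$

By (4.2) and $d\le3$, it follows that $\int_{J^{\circ\circ}}N\le C$.

*Step 4. Choice of the times.* There is a set $T\subset J^{\circ\circ}$ of positive measure on which $C+N(s)$ in (4.4) is at most a constant $k_J$. Neither $T$ nor $k_J$ depends on $\delta_0$. By (3.5),

$$
\int_{J^\circ}\!\int|S^n_J-G_{\delta_0}*S^n_J|\le C\delta_0 .
$$

Together with (4.4), this yields $\limsup_n\int_T\int(S^n_J-k_J)_+\le C\delta_0$. As $\delta_0$ is arbitrary, the limit is zero, and suitable times $s_n$ can be picked in $T$. $\square$

### 4.2. *The one- and two-dimensional cases.*

Here the trivial bound $e(\delta)\le2\mathcal A(\pi)\le d/3$ is enough for (4.2), because $19/10-d>-1$. This proves Theorem 4.1 for $d\le2$.

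### 4.3. *The three-dimensional case.*

We now need a positive power of $\delta$ in the bound for $e(\delta)$. Few particles meet a given chain, and by (3.4) these cannot carry much energy relative to $\nabla\psi_r$. The energy of $\nabla\psi_r$ itself is then recovered from incompressibility.

LEMMA 4.4. *For $d=3$ we have $e(\delta)\le C\delta^{1/4}$.*

PROOF. Put $\rho=\delta^{4/5}$. We may assume that $\delta$ is so small that $\sqrt3\,\delta<\rho<1/4$. Let $U$ be a $\delta$-chain, and let $U'$ be obtained from it by enlarging the radii to $\rho$.

If a path meets the $j$th cylinder of $U'$, then either $\omega_{\tau_j}\in B(x_j,2\rho)$ or the path covers a distance of at least $\rho$ during $[\tau_j-2h,\tau_j+2h]$. There are at most $C/h$ cylinders. By the Cauchy–Schwarz and Markov inequalities,

$$
Q(\omega\text{ meets }U')\le C\frac{\rho^3}h+\frac{4h}{\rho^2}\,E\int_0^1|\dot\omega|^2\le C\big(\delta^{1/2}+\delta^{3/10}\big).
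$$

Write $\psi=\psi^n_r$ and $V_\tau=\dot\omega_\tau-\nabla\psi(\tau,\omega_\tau)$. For each $k\ge0$,

$$
E\int_0^1|V_\tau|^2\mathbf 1_{U'}(\tau,\omega_\tau)\,d\tau\le k\,Q(\omega\text{ meets }U')+E(D_n-k)_+ .
$$

With $k=\delta^{-1/20}$, (3.4) gives

$$
\limsup_nE\int_0^1|V_\tau|^2\mathbf 1_{U'}(\tau,\omega_\tau)\,d\tau\le C\delta^{1/4}.\tag{4.5}
$$

Let $\bar V(\tau,z)=E[V_\tau\mid\omega_\tau=z]$. For every test function $f$ on $(0,1)\times\mathbb T$, incompressibility implies

$$
E\int_0^1\nabla f(\tau,\omega_\tau)\cdot\dot\omega_\tau\,d\tau=-\int_0^1\!\int\partial_\tau f=0 .
$$

Thus $\Delta\psi=-\operatorname{div}\bar V$ for almost every $\tau\in J^\circ$. At such a time, split $\psi=u+v$ on the ball $B=B(x_j,\rho)$, where $u\in H^1_0(B)$ and $v$ is harmonic. Then

$$
\|\nabla u\|_{L^2(B)}\le\|\bar V\|_{L^2(B)},\qquad\|\nabla v\|_{L^2(B)}\le\|\nabla\psi\|_{L^2(B)} .
$$

Since $|\nabla v|^2$ is subharmonic,

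$$
\int_{B(x_j,\sqrt3\delta)}|\nabla\psi|^2\le2\int_B|\bar V|^2+C\Big(\frac\delta\rho\Big)^3\int_B|\nabla\psi|^2 .
$$

We integrate in time and sum over $j$. Jensen's inequality, (4.5) and (3.5) then show that

$$
\limsup_n\iint_U|\nabla\psi|^2\le C\big(\delta^{1/4}+\delta^{3/5}\big).
$$

The lemma follows from $|\dot\omega|^2\le2|V|^2+2|\nabla\psi|^2$. $\square$

By Lemma 4.4, the integrand in (4.2) is at most $C\delta^{-11/10+1/8}=C\delta^{-39/40}$. This completes the proof of Theorem 4.1.

### 4.4. *The Lipschitz estimate and its consequences.*

THEOREM 4.5. *Let $d\le3$. There is a constant $C=C(d)$ such that*

$$
|\mathcal A(\pi)-\mathcal A(\pi')|\le C\|\pi-\pi'\|\qquad\text{for all }\pi,\pi'\in\Gamma .
$$

*Moreover, the following hold for every $\pi\in\Gamma$:*

(i) *If $\nu$ is a finite measure on $\mathbb T\times\mathbb T$ with $\pi\ll\nu$, there is a Borel function $\eta^*$ with $|\eta^*|\le C$ such that*

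$$
\mathcal A(\pi')\ge\mathcal A(\pi)+\int\eta^*\,d(\pi'-\pi)\qquad\text{for all }\pi'\in\Gamma\text{ with }\pi'\ll\nu .
$$

(ii) *For the function $a$ constructed in Corollary 3.4,*

$$
\int_I|\dot\omega_\tau-\nabla a(\tau,\omega_\tau)|^2d\tau\le C(d,I)
$$

*almost surely under every minimizer.*

PROOF. Take $\sigma=1/4$ and $J=[1/4,3/4]$. Apply Theorem 4.1 to $J^-$ and $J^+$, obtaining times $s_n$ and $t_n$, and let $k=\max(k_{J^-},k_{J^+},0)$. Then (2.5) reads

$$
\mathcal A(\pi)-\mathcal A(\pi')\le\int\eta_n^k\,d(\pi'-\pi)+o(1),\qquad0\le\eta_n^k\le2k+K .
$$

The Lipschitz bound follows on letting $n\to\infty$ and exchanging $\pi$ and $\pi'$. For (i), let $-\eta^*$ be a weak-star limit point of $(\eta^k_n)$ in $L^\infty(\nu)$.

For (ii), consider any of the windows used in the proof of Corollary 3.4. Apply (3.2) at the times which Theorem 4.1 provides for its two halves. This gives $E(D_n-C)_+\to0$ for a constant $C$, and the lower semicontinuity argument of that proof applies unchanged. $\square$

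REMARK 4.6. In no dimension can the modulus of continuity be $o(\varepsilon)$. Let $\pi_0$ be the diagonal coupling and let $\pi_1\ne\pi_0$, so that $\mathcal A(\pi_0)=0<\mathcal A(\pi_1)$. Divide the segment between them into $m$ equal steps. Each step has total variation at most $1/m$, and along one of them $\mathcal A$ increases by at least $\mathcal A(\pi_1)/m$.

## APPENDIX

PROOF OF THEOREM 2.2. Let $\mathcal K$ be the convex set of path measures $Q'$ with endpoint law $\pi$ and $E_{Q'}[A]<\infty$. For a trial pressure $p$ put $F(Q',p)=E_{Q'}[L_{0,1}]$. The supremum of $F$ over $p$ equals $E_{Q'}[A]$ if $Q'$ is incompressible, and is infinite otherwise. By measurable selection of minimizing paths, the infimum of $F$ over $Q'$ equals $\int c(0,x;1,y)\,d\pi$. In particular, this integral never exceeds $\mathcal A(\pi)$.

Let $\lambda<\mathcal A(\pi)$. The sets $\{Q'\in\mathcal K:F(Q',p)\le\lambda\}$ are weakly compact, and their intersection over all $p$ is empty. Finitely many of them, belonging to $p^1,\dots,p^m$, therefore have empty intersection. We separate the convex set

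$$
\{(F(Q',p^j))_{j\le m}:Q'\in\mathcal K\}
$$

from $(-\infty,\lambda]^m$. This produces a convex combination $p$ of the $p^j$ with $F(\cdot,p)\ge\lambda$ on $\mathcal K$. $\square$

PROOF OF LEMMA 4.2. We take $i=1$ and write $\mathbf e$ for the first unit vector. Fix $\vartheta\in C_c^\infty(0,1)$ with $\vartheta=1$ on $J$. For $y\in\mathbb R$ let $\hat\omega_\tau=\omega_\tau+y\vartheta(\tau)\mathbf e$. The law of $\hat\omega$ is an incompressible flow for $\pi$. Its action is a quadratic polynomial in $y$ which is minimal at $y=0$. Hence

$$
E[A(\hat\omega)]\le\mathcal A(\pi)+Cy^2.\tag{A.1}
$$

For $|\epsilon|\le1/2$, the map $z\mapsto z+\epsilon\zeta(\tau,z)\mathbf e$ is a diffeomorphism of $\mathbb T$. It is the identity outside the section of $U$ at time $\tau$, and so it maps that section onto itself. Define $\tilde\omega$ by

$$
\hat\omega_\tau=\tilde\omega_\tau+\epsilon\zeta(\tau,\tilde\omega_\tau)\mathbf e .
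$$

Then $\tilde\omega$ has the same endpoints as $\omega$, and $\tilde\omega_\tau$ has density $1+\epsilon\partial_1\zeta(\tau,\cdot)$. By the definition of $g_n$,

$$
E[A(\tilde\omega)]-\epsilon\langle p_n,\partial_1\zeta\rangle\ge\mathcal A(\pi)-g_n.\tag{A.2}
$$

Let $\hat v$ and $\tilde v$ be the velocities of $\hat\omega$ and $\tilde\omega$. Differentiation gives $\tilde v=\hat v-\epsilon w\mathbf e$, where

$$
w=\frac{\partial_\tau\zeta+\nabla\zeta\cdot\hat v}{1+\epsilon\partial_1\zeta}(\tau,\tilde\omega_\tau).
$$

Put $w_0=(\partial_\tau\zeta+\nabla\zeta\cdot\hat v)(\tau,\hat\omega_\tau)$ and $m=(|\hat v|+\delta/h)\mathbf 1_U(\tau,\hat\omega_\tau)$. The points $\tilde\omega_\tau$ and $\hat\omega_\tau$ are at distance at most $|\epsilon|\delta$. So (4.1) gives $|w|\le Cm$ and $|w-w_0|\le C|\epsilon|m$, and therefore

$$
\tfrac12|\tilde v|^2-\tfrac12|\hat v|^2\le-\epsilon\,w_0\,\hat v\cdot\mathbf e+C\epsilon^2m^2.\tag{A.3}
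$$

On $J$ we have $\hat\omega=\omega+y\mathbf e$ and $\hat v=\dot\omega$. Let $\zeta_y(\tau,z)=\zeta(\tau,z+y\mathbf e)$ and

$$
\Lambda(\zeta)=-E\int_0^1(\dot\omega_\tau\cdot\mathbf e)\,\frac d{d\tau}\zeta(\tau,\omega_\tau)\,d\tau,
$$

$$
\mathcal E_y=E\int_0^1\Big(|\dot\omega_\tau|^2+\frac{\delta^2}{h^2}\Big)\mathbf 1_U(\tau,\omega_\tau+y\mathbf e)\,d\tau .
$$

Combining (A.1)–(A.3), we obtain

$$
\epsilon\langle p_n,\partial_1\zeta\rangle\le\epsilon\Lambda(\zeta_y)+Cy^2+C\epsilon^2\mathcal E_y+g_n.\tag{A.4}
$$

For $y=0$ the argument applies to a small multiple of any test function on $(0,1)\times\mathbb T$. Letting $n\to\infty$ and then $\epsilon\to0$ from both sides, we see that $\langle p_n,\partial_1\zeta\rangle\to\Lambda(\zeta)$. The other directions are treated in the same way. Every test function is the sum of a function of time alone and the spatial divergence of a test field, and $p_n$ annihilates the former. Thus $p_n$ converges to a distribution $p_\infty$, and $\langle p_\infty,\partial_1\zeta\rangle=\Lambda(\zeta)$.

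Now (A.4) becomes

$$
\epsilon\langle p_\infty,\partial_1(\zeta-\zeta_y)\rangle\le Cy^2+C\epsilon^2\mathcal E_y .
$$

Set $\epsilon=\lambda y$ with $\lambda\in\mathbb R$ fixed, divide by $y^2$ and let $y\to0$. As $U$ is closed, $\limsup_{y\to0}\mathcal E_y\le\mathcal E_0$. We conclude that

$$
-\lambda\langle p_\infty,\partial_1^2\zeta\rangle\le C+C\lambda^2\mathcal E_0\qquad\text{for all }\lambda\in\mathbb R,
$$

and optimizing over $\lambda$ proves the lemma. $\square$
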